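# Positive traces on quantized Coulomb branches of arbitrary reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klyuev classified positive traces on quantized Coulomb branches whose gauge group is a torus. We extend the classification to every connected reductive group and every representation. The answer is complete for all flavors with $|\operatorname{Re}b|<\frac12$, and for all flavors outside a locally finite union of proper affine subspaces. In these cases every positive trace is an integral against an explicit weight times a nonnegative Laurent polynomial. We deduce exact criteria for existence and uniqueness.

## 1. Introduction

Let $\mathcal A$ be an algebra with an antilinear automorphism $\rho$, and put $g=\rho^2$. A *trace* is a linear map $T:\mathcal A\to\mathbb C$ with $T(aa')=T(a'g(a))$. It is *nonnegative* if $T(a\rho(a))\ge0$ for all $a$, and *positive* if the inequality is strict for $a\ne0$. It is *degenerate* if it vanishes on a nonzero two-sided ideal.

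For the quantized Coulomb branch $\mathcal A$ of a pair $(G,N)$ [BFN], the best previous results known to me are the following.

- Etingof, Klyuev, Rains and Stryker [EKRS] classified positive traces for $G=\mathbb C^\times$. Klyuev [K1] did so for all tori, as a step towards general $G$.
- Klyuev and Vulakh [KV] treated certain algebras attached to $SL_2$. Central reductions of $U(\mathfrak{sl}_n)$ are covered by the classical theory of spherical unitary representations; see [K1, §1].
- For general $G$ there is a construction of one trace, the sphere trace of Gaiotto and Okazaki [GO, G]. Zhang [Z] constructed it for conical type A quiver theories. Klyuev [K2] constructed it for all conical theories with $|\operatorname{Re}b|<\frac12$.

The new result is Theorem 1, a classification for arbitrary $(G,N)$. For tori it gives the classification of [K1]. We borrow the generating series argument from [K1] and the use of polynomial density from [EKRS, K1]. The main new step is in Sections 5 and 6. There, positivity on monopole operators of regular charge produces a meromorphic weight and controls its zeros and poles.

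## 2. Setting and results

### The algebra

Let $G$ be connected reductive of rank $d\ge1$, with Cartan subalgebra $\mathfrak t$, roots $\Phi$, Weyl group $W$, and character and cocharacter lattices $X,Y$. Put
$$V=Y\otimes\mathbb R,\quad S=\mathbb C[\mathfrak t],\quad \Delta=\prod_{\alpha>0}\alpha,\quad \operatorname{Av}=\frac1{|W|}\sum_{v\in W}v,\quad \bar f(z)=\overline{f(\bar z)}.$$
For $\sigma\in V$, let $C_\sigma=\sigma+iV$, with Lebesgue measure.

Each irreducible summand of $N$ has a flavor in $\mathbb C$. Let $\xi_j$ be the nonzero weights of $N$, with multiplicity, and let $b_j$ be their flavors. As in [K1], we assume that some involution permutes isomorphic summands and sends each flavor $b$ to $-\bar b$.

We work with difference operators with rational coefficients, where $u^\lambda f(z)=f(z+\lambda)u^\lambda$. For $\lambda\in Y$, set
$$r^\lambda=e_\lambda u^\lambda,\qquad e_\lambda=\prod_j\prod_{k=1}^{-\xi_j(\lambda)}(\xi_j+b_j-k+\tfrac12).$$
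The abelian Coulomb branch is $\mathcal A_{ab}=\bigoplus_\lambda Sr^\lambda$. We have
$$P_\lambda:=r^\lambda r^{-\lambda}=\prod_j\prod_s(\xi_j+b_j+s),\qquad P_{-\lambda}(z+\lambda)=P_\lambda(z),$$
where $s$ runs over the elements of $\frac12+\mathbb Z$ between $0$ and $\xi_j(\lambda)$.

We use the residue description [K2, Proposition 2.1 and Theorem 3.1]. For indeterminate flavors, $\mathcal A$ consists of the $W$-invariant operators $a=\sum a_\lambda r^\lambda$ satisfying two conditions:

**(A1)** Each $a_\lambda$ is a polynomial divided by a product of distinct forms $\alpha-k$, with $\alpha>0$ and $k\in\mathbb Z$.

**(Res)** The function $a_\lambda e_\lambda+a_{\lambda'}e_{\lambda'}$ is regular along $\alpha=k$, where $\lambda'=s_\alpha\lambda-k\alpha^\vee$. Equivalently, $a$ preserves invariant polynomials.

For numerical flavors one specializes the coefficients. So (A1) holds for all flavors, as do the following two facts.

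**(A2)** $\operatorname{Av}(\Delta^{-1}\mathcal A_{ab})\subset\mathcal A$.

**(A3)** For each $\lambda$, some $a\in\mathcal A$ has $a_\lambda=\prod_{\alpha\in\Phi}\prod_{k=0}^{\alpha(\lambda)-1}(\alpha+k)^{-1}$.

Property (A2) holds because these operators preserve $S^W$. Property (A3) is the leading coefficient of a monopole operator ([BFN, §6], [K2, §§2–3]).

### The conjugation

Fix $\zeta\in V^*$ with $\zeta(\alpha^\vee)\in2\mathbb Z$ for all roots. Define
$$\vartheta(\lambda)=(-1)^{\sum_{\alpha>0}\alpha(\lambda)}e^{\pi i\zeta(\lambda)},\qquad c_\lambda=(-1)^{\sum_j\max(0,-\xi_j(\lambda))}\vartheta(\lambda),$$
$$\rho(fr^\lambda)=c_\lambda\bar f(-z)r^{-\lambda}.$$
Thus $\vartheta$ is an arbitrary unitary character of $\pi_1(G)$. For tori these are the conjugations of [K1], with $\zeta$ reparametrized.

To see that $\rho$ is an automorphism of $\mathcal A$, put $\gamma=\prod_j\Gamma(\xi_j+b_j+\frac12)$. Then
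$$\rho(fu^\lambda)=\vartheta(\lambda)\frac{\gamma(z)}{\gamma(z-\lambda)}\bar f(-z)u^{-\lambda},$$
so $\rho$ is multiplicative and commutes with $W$. Now take indeterminate flavors, conjugated according to the given involution. The factor $\vartheta(\lambda)\gamma(z)/\gamma(z-\lambda)$ is regular along $\alpha=-k$. There it is the same for $\lambda$ and $\lambda'$, because $z-\lambda'=s_\alpha(z-\lambda)$. Hence $\rho$ preserves (A1) and (Res), and we may specialize.

Finally, $g(fr^\lambda)=g_\lambda fr^\lambda$, where $g_\lambda=(-1)^{\sum_j\xi_j(\lambda)}e^{-2\pi i\zeta(\lambda)}$.

### The cone

Write each $\xi_j$ as $m\chi$, with $m\ge1$ and $\chi\in X$ primitive. Replace $(\xi_j,b_j)$ by the $m$ *pairs*
$$(\chi,\beta)=\Big(\chi,\frac{b_j+l}{m}\Big),\qquad l=-\tfrac{m-1}2,-\tfrac{m-3}2,\dots,\tfrac{m-1}2.$$
Computing $P_\lambda$ from the pairs changes it only by a positive constant. Call a pair *small* if $|\operatorname{Re}\beta|<\frac12$. Define
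$$w_0=\frac{\prod_{\alpha\in\Phi}\sin\pi\alpha}{\prod_{\rm small}\cos\pi(\chi+\beta)},\qquad \delta(x)=\frac12\sum_{\rm small}|\chi(x)|-\sum_{\alpha>0}|\alpha(x)|,$$
$$\Pi=\{\nu\in V^*:\nu(x)<\delta(x)\text{ for all }x\in V\setminus0\},\qquad \eta=\zeta+\sum_{\operatorname{Re}\beta\ge1/2}\chi .$$
The set $\Pi$ is bounded, convex and symmetric about $0$. Both $\Pi$ and $\eta+2X$ are $W$-stable.

Choose a basis of $Y$. Let $\mathcal Q$ be the cone of $W$-invariant functions
$$Q(z)=e^{2\pi i\eta(z)}q(e^{2\pi iz}),$$
where $q=\sum_{\nu\in X}q_\nu t^\nu$ is a Laurent polynomial that is nonnegative on $(\mathbb R^\times)^d$, and $\eta+\nu\in\Pi$ whenever $q_\nu\neq0$. Put
$$T_Q(a)=\int_{C_0}a_0\,w_0\,Q .$$

We use two conditions on the flavors. The first is:

**(R)** No pair $(\chi,\beta)$ has $\chi$ proportional to a root and $\beta$ real with $\frac12\le|\beta|<1$.

For the second, call a primitive integer relation $\sum n_j\xi_j=0$ of minimal support a *circuit*. The flavors are *nonresonant* if no circuit satisfies
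$$\sum n_jb_j\in\tfrac12\sum|n_j|+\mathbb Z_{\ge0}.$$

**Theorem 1.** *Let $G$ and $N$ be arbitrary, and assume* (R).

*(a) The nonnegative traces are exactly the sums $T_Q+T'$, with $Q\in\mathcal Q$ and $T'$ a degenerate nonnegative trace. The decomposition is unique, and the sum is positive if and only if $Q\ne0$.*

*(b) A positive trace exists if and only if $\Pi$ meets $\eta+2X$. The dimension of $\mathcal Q$ is the number of $W$-orbits in*
$$(\eta+X)\cap\operatorname{conv}\big(\Pi\cap(\eta+2X)\big).$$

*(c) For nonresonant flavors, $\mathcal A$ is simple and $Q\mapsto T_Q$ is a bijection from $\mathcal Q\setminus0$ onto the set of positive traces.*

*(d) If $G$ is a torus, then for all flavors $T'$ is uniquely a sum of traces of the same kind for smaller tori, as specified in Section 8.*

**Scope.** Condition (R) holds for all flavors when no weight is proportional to a root. This includes tori and all quivers without loops.

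For every $(G,N)$, both conditions hold when all $|\operatorname{Re}b_j|<\frac12$. They also hold outside a locally finite union of proper affine subspaces of the real vector space of allowed flavors. Indeed, (R) can fail only if some flavor is real and nonzero, and no resonance equation holds at $b=0$.

There are two limitations. For nonabelian $G$ at resonant flavors, we do not list the degenerate summands $T'$. Also, (a) is false in general without (R); see Section 9.

**Corollary 2.** *Let $\zeta=0$ and let all $|\operatorname{Re}b_j|<\frac12$. A positive trace exists if and only if $\delta>0$ on $V\setminus0$, that is, the theory is good or ugly. In that case the sphere trace $T_1$ is the only positive trace up to scaling if and only if $\Pi\cap2X=\{0\}$. This holds whenever the cocharacters with $\delta(\lambda)\le2$ span $V$.*

*Proof.* Here $\eta=0$. The set $\Pi$ is nonempty exactly when it contains $0$, which means $\delta>0$. Apply (b) and (c). If $\nu\in\Pi\cap2X$ and $\delta(\lambda)\le2$, then $\nu(\lambda)$ is even and $|\nu(\lambda)|<2$, so $\nu(\lambda)=0$. ∎

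**Examples.** Keep the assumptions of Corollary 2 and take $G=GL_k$.

For $N=(\mathbb C^k)^n$ we have $\delta(x)\ge(\frac n2-k+1)\sum|x_i|$, with equality on the coordinate axes. So $\Pi$ is the cube $|\nu_i|<\frac n2-k+1$. Positive traces exist exactly when $n\ge2k-1$, and they form a cone of dimension
$$\binom{4p+k}{k},\qquad p=\Big\lfloor\frac{n-2k+1}4\Big\rfloor .$$
Uniqueness holds exactly for $2k-1\le n\le2k+2$. For $k=1$ this is the bound $n\le4$ conjectured in [BPR] and proved in [EKRS].

For $N=\mathfrak{gl}_k\oplus(\mathbb C^k)^n$ with $n\ge1$, the same formula holds with $p=\lfloor(n-1)/4\rfloor$.

## 3. The traces $T_Q$

When $\lambda$ is fixed, write $f^*(z)=\bar f(-z-\lambda)$. On $C_{-\lambda/2}$, the function $f^*$ is the complex conjugate of $f$. We have
$$(aa')_0=\sum_\lambda a_\lambda(z)a'_{-\lambda}(z+\lambda)P_\lambda,\qquad (a\rho(a'))_0=\sum_\lambda c_\lambda a_\lambda (a'_\lambda)^*P_\lambda. \tag{1}$$

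**Lemma 3.** *The function $c_\lambda e^{-\pi i\eta(\lambda)}P_\lambda w_0$ is positive almost everywhere on $C_{-\lambda/2}$.*

*Proof.* For a pair $(\chi,\beta)$, put $\ell=\chi+\beta$, $n=\chi(\lambda)$ and $n^\pm=\max(\pm n,0)$. Let $p=\prod_s(\ell+s)$ be its factor in $P_\lambda$. The reflection formula gives
$$(-1)^{n^-}\frac{\pi p}{\cos\pi\ell}=\Gamma(\tfrac12+n^++\ell)\,\Gamma(\tfrac12+n^--\ell). \tag{2}$$
At $z=-\lambda/2+ix$, the two arguments are $\frac{1+|n|}2\pm(i\chi(x)+\beta)$. By the symmetry $\beta\mapsto-\bar\beta$, the product of (2) over the small pairs is therefore a squared absolute value.

The other pairs come in couples $(\chi,\beta),(\chi,-\bar\beta)$. Each couple contributes $(-1)^n|p|^2$. Each positive root contributes $-\sin^2\pi\alpha$, which has sign $(-1)^{\alpha(\lambda)}$. These signs are cancelled by the definitions of $\eta$ and $\vartheta$. ∎

**Proposition 4.** *For $0\ne Q\in\mathcal Q$, the functional $T_Q$ is a positive trace.*

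*Proof.* We use the contour shift of [EKRS, K1, K2]. The function $w=w_0Q$ satisfies $w(z+\lambda)=g_\lambda^{-1}w(z)$. For $a,a'\in\mathcal A$, put
$$F_\lambda=a_\lambda(z)a'_{-\lambda}(z+\lambda)P_\lambda(z)w(z).$$
By (A1), the sines in $w_0$ cancel the poles of the first two factors. If $\operatorname{Re}z$ lies on the segment $[-\lambda,0]$, both arguments in (2) have positive real part for every small pair. So $F_\lambda$ is holomorphic near $[-\lambda,0]+iV$.

On this set, with $x=\operatorname{Im}z$, the function $|F_\lambda|$ is bounded by a polynomial times $|Q|e^{-2\pi\delta(x)}$. It decays exponentially because the frequencies of $Q$ lie in $\Pi$. Thus $T_Q$ is defined, and Cauchy's theorem gives
$$T_Q(aa')=\sum_\lambda\int_{C_0}F_\lambda=\sum_\lambda\int_{C_{-\lambda}}F_\lambda=T_Q(a'g(a)).$$
Shifting only halfway gives
$$T_Q(a\rho(a'))=\sum_\lambda\int_{C_{-\lambda/2}}a_\lambda\,\overline{a'_\lambda}\;c_\lambda P_\lambda w. \tag{3}$$
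Finally,
$$e^{\pi i\eta(\lambda)}Q(-\lambda/2+ix)=e^{-2\pi\eta(x)}\,q\big((-1)^\lambda e^{-2\pi x}\big). \tag{4}$$
By Lemma 3, each density $c_\lambda P_\lambda w$ in (3) is positive almost everywhere. ∎

## 4. Ideals

The arguments in this section are in the spirit of the theory of Galois orders; compare [W]. For a two-sided ideal $I$, let $Z(I)\subset\mathfrak t$ be the zero set of $I\cap S^W$.

**Lemma 5.** *(i) If $I\ne0$, then $I\cap S^W\ne0$.*

*(ii) If $z_0\in Z(I)$, $P_\lambda(z_0)\ne0$, and $z_0+\lambda$ has trivial stabilizer in $W$, then $z_0+\lambda\in Z(I)$.*

*Proof.* (i) Take $a\in I$ with $a_\lambda\ne0$. The coefficient of $r^0$ in $a\operatorname{Av}(r^{-\lambda}h)$ is $\operatorname{Av}(a_\lambda P_\lambda h)$, which is nonzero for suitable $h\in S$. So we may assume $a_0\ne0$.

Under the bimodule action, $F\in S^W\otimes S^W$ multiplies $a_\mu$ by $F(z,z+\mu)$. For $\mu\ne0$, the image of $z\mapsto(z,z+\mu)$ in $(\mathfrak t/W)^2$ is closed, irreducible, $d$-dimensional and different from the diagonal. Hence some $F$ kills every term of $a$ except $a_0$. Now clear the denominator of that term.

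(ii) Suppose that $f\in I\cap S^W$ does not vanish at $y_0=z_0+\lambda$. Choose $\sum p_i\otimes q_i\in S\otimes S$ vanishing on the graphs of all $v\in W\setminus\{1\}$, but not at $(y_0,y_0)$. For every $h\in S$, the ideal $I$ contains
$$|W|\sum_i\operatorname{Av}(\Delta^{-1}hr^\lambda p_i)\,f\,\operatorname{Av}(q_ir^{-\lambda})=\operatorname{Av}(hE/\Delta),$$
where $E=P_\lambda(z)\,(f\sum p_iq_i)(z+\lambda)$. Note that $E(z_0)\ne0$.

Choose $h$ so that $hE-\Delta$ vanishes to high order at $z_0$, and $hE$ vanishes to high order at the other points of $Wz_0$. The polynomial $\operatorname{Av}(hE/\Delta)$ then has value $|W_{z_0}|/|W|$ at $z_0$. This contradicts $z_0\in Z(I)$. ∎

**Proposition 6.** *For nonresonant flavors, $\mathcal A$ is simple.*

*Proof.* Let $I\ne\mathcal A$ and pick $z_0\in Z(I)$. Put $l_j=\xi_j(z_0)+b_j$ and $J=\{j:l_j\in\frac12+\mathbb Z\}$. Consider the open cone
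$$\{x\in V:\ l_j\xi_j(x)>0\text{ for all }j\in J\}.$$
If it is empty, Gordan's alternative gives a nontrivial relation $\sum_{j\in J}n_j\xi_j=0$ with all $n_jl_j\ge0$. Such a relation of minimal support is a positive multiple of a circuit. For that circuit,
$$\sum n_jb_j=\sum|n_j||l_j|\in\tfrac12\sum|n_j|+\mathbb Z_{\ge0},$$
contrary to nonresonance.

So the cone is nonempty. Its lattice points satisfy $P_\lambda(z_0)\ne0$. Lemma 5(ii) shows that $Z(I)$ is Zariski dense, and Lemma 5(i) gives $I=0$. ∎

## 5. The weight of a nonnegative trace

### Analytic preliminaries

Call a functional $\psi$ on $S$ *analytic* if $\hat\psi(y)=\sum_k\psi(y^k)/k!$, viewed as a power series in $y\in\mathfrak t^*$, converges near $0$. Equivalently, $|\psi(h)|\le C^{k+1}k!\,\|h\|$ whenever $\deg h\le k$. Here $\|h\|$ is the sum of the absolute values of the coefficients.

Call a complex measure $\mu$ on $C_\sigma$ *tame* if $\int e^{\varepsilon|z|}d|\mu|<\infty$ for some $\varepsilon>0$. We use three standard facts.

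**(M1)** A tame measure is determined by its moments, since its Fourier transform is analytic in a strip. Consequently, polynomials are dense in $L^2$ of a positive tame measure.

**(M2)** An analytic functional that is nonnegative on all $|h|^2$, viewed as polynomials on $C_\sigma$, is given by a positive tame measure on $C_\sigma$. This follows from Nussbaum's theorem ([N], [S, Chapter 14]): a functional that is nonnegative on squares and satisfies Carleman's condition in each variable has a representing measure.

**(M3)** If $|\psi(h)|^2\le C\int|h|^2d\mu$ for a positive tame $\mu$, then $\psi$ is given by a tame measure. This follows from the Riesz representation theorem in $L^2(\mu)$.

**Lemma 7.** *Let $\Sigma\subset V$ be a finite set whose convex hull has nonempty interior $\Omega$. Suppose that $\psi$ is given by a tame measure $\mu_\sigma$ on $C_\sigma$ for every $\sigma\in\Sigma$. Then there is a holomorphic function $F$ on $\Omega+iV$ such that*
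$$\psi(h)=\int_{C_\sigma}hF\qquad(\sigma\in\Omega).$$
*It decays exponentially in $\operatorname{Im}z$, uniformly over compact subsets of $\Omega$.*

*Proof.* For small $\varepsilon$, the functions $\int e^{y(z)}d\mu_\sigma(z)$ are holomorphic for $|\operatorname{Im}y|<2\varepsilon$. They all have Taylor series $\hat\psi$, so they equal one function $\Psi$. For $|\operatorname{Im}y|\le\varepsilon$, it follows that
$$|\Psi(y)|\le C\exp\min_{\sigma\in\Sigma}(\operatorname{Re}y)(\sigma).$$
Put $F(z)=(2\pi)^{-d}\int_{V^*}\Psi(y)e^{-y(z)}dy$. The integrand decays exponentially, uniformly for $\operatorname{Re}z$ in a compact subset of $\Omega$. So $F$ is holomorphic. Moving the contour to $V^*+iy'$, with $|y'|=\varepsilon$ and $y'(\operatorname{Im}z)=-\varepsilon|\operatorname{Im}z|$, gives the decay of $F$.

Fourier inversion gives $\Psi(y)=\int_{C_\sigma}e^{y(z)}F(z)$ for $\sigma\in\Omega$. Differentiate at $y=0$. ∎

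### Growth of moments

From now on, fix a nonnegative trace $T$. The form $B(a,a')=T(a\rho(a'))$ is Hermitian and positive semidefinite. By (A2), we may define
$$\tau=T\circ\operatorname{Av}\quad\text{on }\Delta^{-1}\mathcal A_{ab}.$$

For $\mu\in Y\setminus0$, let $I_\mu\subset S$ be the ideal generated by all $f(z+\mu)-f(z)$ with $f\in S^W$. Since $\tau(fa)=\tau(af)$ for such $f$,
$$\tau(\Delta^{-1}I_\mu r^\mu)=0. \tag{5}$$
Fix a rational $W$-invariant inner product on $V$ and extend it bilinearly. Then $L_\mu(z)=(2z+\mu,\mu)$ belongs to $I_\mu$. By a *rational form* we mean a nonconstant affine function whose linear part is rational.

**Lemma 8.** *For every $D\in\Delta^{-1}S$, the functional $h\mapsto\tau(Dh)$ is analytic.*

*Proof.* We adapt [K1, §3.2]. For $\lambda\neq0$, the trace identity gives
$$\sum_{\nu\in W\lambda}\tau(hr^\lambda r^{-\nu})=g_\lambda\sum_{\nu\in W\lambda}\tau\big(h(z-\nu)r^{-\nu}r^\lambda\big).$$
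Put $E_\lambda=P_\lambda\prod_{\nu\ne\lambda}L_{\lambda-\nu}(z)L_{\lambda-\nu}(z+\nu)$. Using (5) to discard the terms with $\nu\ne\lambda$, we obtain
$$\tau(h)=g_\lambda\tau(h(z-\lambda))\qquad(h\in E_\lambda S). \tag{6}$$

The polynomial $E_\lambda$ is a product of rational forms whose linear parts do not vanish at $\lambda$, because $(\lambda,\lambda-\nu)>0$. The common zero set of the top-degree parts of finitely many $E_\lambda$ is a union of rational subspaces. If it contains a nonzero point, it contains a nonzero lattice point, and adding the corresponding $E_\lambda$ makes it smaller. So there is a finite set $\Lambda$ for which these top-degree parts have no common nonzero zero.

Let $\psi$ be the functional with generating series
$$\hat\psi(y)=\prod_{\lambda\in\Lambda}(1-g_\lambda e^{-y(\lambda)})\;\widehat{\tau|_S}(y).$$
By (6), for each $\lambda\in\Lambda$, it kills the ideal generated by some product of translates of $E_\lambda$. Together these products generate an ideal of finite codimension. Hence $\hat\psi$ is an exponential polynomial. A formal power series that is a quotient of convergent series converges, so $\tau|_S$ is analytic.

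Finally, $\tau(Dh)=\tau(\operatorname{Av}(Dh))$. The map $h\mapsto\operatorname{Av}(Dh)\in S$ raises degrees by a bounded amount and multiplies norms by at most $C^{1+\deg h}$. Indeed, it is built from multiplication by a fixed polynomial, linear substitutions, and exact divisions by linear forms. ∎

### Construction of the weight

For $\lambda\in Y$, define the ideal
$$J_\lambda=\Delta(z+\lambda)\prod_{\nu\in W\lambda\setminus\{\lambda\}}I_{\lambda-\nu}.$$
It contains a product of rational forms.

**Lemma 9.** *The only hyperplanes in the zero set of $J_\lambda$ are those of the form $\alpha(z+\lambda)=0$.*

*Proof.* The zero set of $I_\mu$ is the union of the affine subspaces $\{vz-z=\mu\}$, for $v\in W$. Such a subspace is a hyperplane only if $v$ is a reflection $s_\alpha$. On it we then have $\mu=-\alpha(z)\alpha^\vee$.

Take $\mu=\lambda-\nu\ne0$. Since $\nu$ has the same length as $\lambda$ and differs from it by a multiple of $\alpha^\vee$, we get $\nu=s_\alpha\lambda$. Thus $\alpha(z)=-\alpha(\lambda)$. ∎

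For $W_\lambda$-invariant $f\in\Delta^{-1}S$, write $[f]=\operatorname{Av}(fr^\lambda)$. If $f,f'$ are two such functions and $f\in\Delta^{-1}J_\lambda$, then
$$|W\lambda|\;B([f],[f'])=c_\lambda\tau(ff'^*P_\lambda). \tag{7}$$
To prove this, expand $B([f],[f'])=\tau(fr^\lambda\rho([f']))$. The factor $\Delta(z+\lambda)$ in $f$ cancels the denominators coming from $\rho([f'])$. Then (5) removes every term of nonzero charge.

Let $\mathfrak a_\sigma$ be the $S$-module of those $D\in\Delta^{-1}S$ for which $h\mapsto\tau(Dh)$ is given by a tame measure on $C_\sigma$. Call $\lambda$ *regular* if $W_\lambda=1$.

**Lemma 10.** *If $\lambda$ is regular, then $\Delta^{-1}J_\lambda P_\lambda\subset\mathfrak a_{-\lambda/2}$.*

*Proof.* Let $D\in\Delta^{-1}J_\lambda$. By (7), Lemma 8 and (M2), there is a positive tame measure $\mu$ on $C_{-\lambda/2}$ with $B([Dh],[Dh])=\int|h|^2d\mu$. By (7) and Cauchy–Schwarz,
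$$|\tau(DP_\lambda h)|^2=|W|^2\,|B([Dh],[1])|^2\le C\int|h|^2d\mu.$$
Apply (M3). ∎

**Proposition 11.** *There is a meromorphic function $w$ on $\mathfrak t$ with the following properties.*

*(i) For each compact $K\subset V$, there is a $W$-invariant product $D_K$ of rational forms such that $D_Kw$ is holomorphic near $K+iV$, decays exponentially on $K+iV$, and*
$$\tau(h)=\int_{C_\sigma}hw\qquad(h\in D_KS,\ \sigma\in K).$$

*(ii) Let $\sigma_0,\dots,\sigma_d$ be the vertices of a simplex, and let $0\ne D_i\in\mathfrak a_{\sigma_i}$. If a hyperplane $H$ contains a point whose real part is interior to the simplex, then*
$$\operatorname{ord}_Hw\ge-\max_i\operatorname{ord}_HD_i.$$

*(iii) The function $w$ is $W$-invariant, and $w(z+\lambda)=g_\lambda^{-1}w(z)$.*

*Proof.* Given $\Sigma$ as in Lemma 7 and $0\ne D\in\bigcap_{\sigma\in\Sigma}\mathfrak a_\sigma$, that lemma produces a function $F_{\Sigma,D}$. Suppose that $(\Sigma',hD)$ is another such choice, with $\Sigma'\supset\Sigma$ and $h\in S$. By (M1), $F_{\Sigma',hD}=hF_{\Sigma,D}$ on the smaller tube. Any two choices are dominated in this way by a third. So the quotients $F_{\Sigma,D}/D$ glue to a meromorphic function $w$.

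The points $-\lambda/2$ with $\lambda$ regular have convex hull $V$. Lemma 10 therefore shows that $w$ is defined on all of $\mathfrak t$, and gives (i). For (ii), take $D=\Delta^{-1}\operatorname{lcm}_i(\Delta D_i)$.

The $W$-invariance of $w$ follows from that of $\tau$, by (i) and (M1). For $K=\{0,\lambda\}$ and $h$ divisible by $E_\lambda D_K(z)D_K(z+\lambda)$, equation (6) becomes
$$\int_{C_0}hw=g_\lambda\int_{C_\lambda}h(z-\lambda)w(z)=g_\lambda\int_{C_0}h(z)w(z+\lambda).$$
Now (M1) completes (iii). ∎

### An $L^2$ estimate

Fix $a\in\mathcal A$ and a finite $W$-stable set $\Lambda\subset Y$ containing its support. Let $M=\bigsqcup_{\lambda\in\Lambda}C_{-\lambda/2}$. View an operator $a'$ supported in $\Lambda$ as the function on $M$ equal to $a'_\lambda$ on $C_{-\lambda/2}$. Let $\omega$ equal $c_\lambda P_\lambda w$ on $C_{-\lambda/2}$. These functions are defined almost everywhere, and $\omega$ is $W$-invariant.

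**Proposition 12.** *We have $\omega\ge0$ and $a\in L^2(M,\omega)$. Moreover, for some nonzero $D\in S^W$, the subspace*
$$\mathcal N=\Big(\bigoplus_{\lambda\in\Lambda}DSr^\lambda\Big)^W\subset\mathcal A$$
*is dense in $L^2(M,\omega)^W$ and satisfies*
$$B(n,a')=\int_Mn\,\overline{a'}\,\omega\qquad(n\in\mathcal N,\ a'\in\mathbb Ca+\mathcal N). \tag{8}$$

*Proof.* Put $K=-\Lambda/2$. Choose $D$ so that $D$ and all $D\,\bar a_\nu(-z-\lambda)$, for $\lambda,\nu\in\Lambda$, are polynomials divisible by $D_K\prod_{\lambda\ne\nu}L_{\lambda-\nu}$. In $\tau(n\rho(a'))$, the terms of nonzero charge vanish by (5). The remaining terms give (8), by (1) and Proposition 11(i).

The measure $|D|^2|\omega|$ is tame on each contour, and $D\ne0$ almost everywhere. By (M1), $DS$ is dense in each $L^2(C_{-\lambda/2},|\omega|)$. Averaging shows that $\mathcal N$ is dense in $L^2(M,|\omega|)^W$. By (8), $\int|f|^2\omega\ge0$ for every $f$ in this space. Since $\omega$ is invariant, $\omega\ge0$.

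Cauchy–Schwarz now gives $|\int n\bar a\omega|^2\le B(a,a)\int|n|^2\omega$. So there is an invariant $f\in L^2(M,\omega)$ with $\int n\,\overline{(a-f)}\,\omega=0$ for all $n\in\mathcal N$. By invariance, this holds for all $n\in\bigoplus DSr^\lambda$. On each contour, $D\,\overline{(a-f)}\,\omega$ is thus a tame measure with zero moments. By (M1), $a=f$ almost everywhere with respect to $\omega$. ∎

## 6. Zeros and poles of the weight

**Proposition 13.** *Under* (R), *the function $w/w_0$ is entire.*

*Proof.* We may assume $w\ne0$. By Proposition 11(i), poles of $w/w_0$ can occur only along hyperplanes $H=\{\chi=c\}$ with $\chi\in X$ primitive. Both $w$ and $w_0$ are quasi-periodic. After translating and possibly changing the sign of $\chi$, we may assume $-\frac12\le\operatorname{Re}c\le0$.

Let $m(\beta)$ count the pairs equal to $(\chi,\beta)$ or $(-\chi,-\beta)$. Then
$$\operatorname{ord}_HP_\lambda=\begin{cases}0,&\chi(\lambda)=0,\\ m(-c\mp\frac12),&\chi(\lambda)=\pm1.\end{cases} \tag{9}$$
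A root proportional to $\chi$ is $\pm\chi$ or $\pm2\chi$. Put $\epsilon=1$ if $c=0$ and $\chi$ is proportional to a root, or if $c=-\frac12$ and $2\chi\in\Phi$. Put $\epsilon=0$ otherwise. Then
$$\operatorname{ord}_Hw_0=\begin{cases}2\epsilon,&\operatorname{Re}c=0,\\ 2\epsilon-m(-c-\frac12),&\operatorname{Re}c<0.\end{cases}$$
We must show that $\operatorname{ord}_Hw$ is at least this number.

Choose affinely independent regular $\lambda_1,\dots,\lambda_d\in Y$ with $\chi(\lambda_i)=1$. Every application of Proposition 11(ii) below uses the vertices $\sigma_i=-\lambda_i/2$, with a suitable $\lambda_0$. Note also that a meromorphic function with a pole along $H$ is not integrable on $C_\sigma$ when $\chi(\sigma)=\operatorname{Re}c$.

**Case 1: $\operatorname{Re}c=0$.** Proposition 12 with $a=1$ shows that $w$ is integrable on $C_0$. So $\operatorname{ord}_Hw\ge0$, which suffices if $\epsilon=0$.

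Suppose that $H=\ker\alpha$. Take a regular $\lambda_0$ with $\chi(\lambda_0)=-1$. By (R), $m(\pm\frac12)=0$. Lemmas 9 and 10 and (9) then give elements $D_i\in\mathfrak a_{\sigma_i}$ of order $-1$ along $H$, for all $i$. Hence $\operatorname{ord}_Hw\ge1$. This order is even by $s_\alpha$-invariance, so it is at least $2$.

**Case 2: $\operatorname{Re}c=-\frac12$.** Take $\lambda=\lambda_1$ and the element $a$ from (A3). Both $a_\lambda$ and $a_\lambda^*$ have order $-\epsilon$ along $H$. By Proposition 12, $a_\lambda a_\lambda^*P_\lambda w$ is integrable on $C_{-\lambda/2}$. Therefore $\operatorname{ord}_Hw\ge2\epsilon-m(-c-\frac12)$.

**Case 3: $-\frac12<\operatorname{Re}c<0$.** Here $H$ is not of the form $\alpha=k$ with $k\in\mathbb Z$. For $i\ge1$, Lemmas 9 and 10 give $D_i\in\mathfrak a_{\sigma_i}$ of order $m(-c-\frac12)$. By Proposition 11(ii), it suffices to find $\lambda_0$ with $\chi(\lambda_0)\le0$ and an element of $\mathfrak a_{-\lambda_0/2}$ of order $0$ along $H$.

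If $\chi$ is not proportional to a root, take a regular $\lambda_0$ with $\chi(\lambda_0)=0$ and apply the same lemmas.

If $\chi$ is proportional to a root and $c$ is real, take a regular $\lambda_0$ with $\chi(\lambda_0)=-1$. The same lemmas suffice, since $m(\frac12-c)=0$ by (R).

Finally, suppose that $\chi$ is proportional to a root $\alpha$ and $c$ is not real. Then $c^2\ne\bar c^2$. Choose $\lambda=\lambda_0$ with $W_\lambda=\{1,s_\alpha\}$, so that $\chi(\lambda)=0$. By Lemma 9, some $E\in J_\lambda$ vanishes identically on neither $H$ nor $s_\alpha H$.

For $K=\{-\lambda/2\}$, write $D_K=(\chi^2-c^2)^lE'$, where $E'$ is $s_\alpha$-invariant and has order $0$ along $H$. Put
$$D=E\cdot s_\alpha(E)\cdot E'\cdot(\chi^2-\bar c^2)^l.$$
This is an $s_\alpha$-invariant element of $J_\lambda$. It has order $0$ along $H$, and $D_K$ divides $DD^*$. For $s_\alpha$-invariant $h\in S$, equation (7), Proposition 11(i) and Cauchy–Schwarz give
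$$|\tau(DP_\lambda h)|^2\le C\int_{C_{-\lambda/2}}|h|^2|D|^2\omega.$$
Averaging $h$ over $\{1,s_\alpha\}$ preserves the left side and does not increase the right side. So the inequality holds for all $h\in S$. By (M3), $DP_\lambda\in\mathfrak a_{-\lambda/2}$, and this element has order $0$ along $H$. ∎

**Proposition 14.** *Under* (R), *we have $Q:=w/w_0\in\mathcal Q$.*

*Proof.* The function $Q$ is entire and $W$-invariant, and $e^{-2\pi i\eta}Q$ is $Y$-periodic. So $Q=\sum_{\nu\in\eta+X}Q_\nu e^{2\pi i\nu}$, where for every $x\in V$
$$Q_\nu=\int_{V/Y}Q(\sigma+ix)e^{-2\pi i\nu(\sigma+ix)}d\sigma.$$

Let $K$ be a compact fundamental domain. Take $x$ outside the kernels of the roots and of the linear parts of the factors of $D_K$. As $R\to+\infty$, uniformly for $\sigma\in K$, both
$$|D_K(\sigma+iRx)|\quad\text{and}\quad e^{2\pi R\delta(x)}|w_0(\sigma+iRx)|$$
are bounded away from zero. By Proposition 11(i), there is $\varepsilon>0$, independent of $x$, such that
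$$|Q_\nu|\le C_x\exp\big(2\pi R(\delta(x)+\nu(x)-\varepsilon|x|)\big)$$
for large $R$.

If $Q_\nu\ne0$, it follows that $\delta(x)+\nu(x)\ge\varepsilon|x|$ for these $x$, and by continuity for all $x$. Since $\delta$ is even, $\nu\in\Pi$. As $\Pi$ is bounded, $Q=e^{2\pi i\eta}q(e^{2\pi iz})$ for a Laurent polynomial $q$.

Proposition 12 gives $\omega\ge0$ on every contour. By Lemma 3 and (4), $q$ is nonnegative on every orthant. ∎

## 7. Proof of Theorem 1(a)–(c)

**(a)** Let $T$ be nonnegative, and take $Q$ from Proposition 14. Put $T'=T-T_Q$, and let $B'=B-B_Q$ be the corresponding difference of Hermitian forms.

Fix $a$ and take $\mathcal N$ from Proposition 12. By (3) and (8), $B'(\mathcal N,\mathbb Ca+\mathcal N)=0$. Hence, for all $n\in\mathcal N$,
$$B'(a,a)=B'(a-n,a-n)\ge-\int_M|a-n|^2\omega.$$
By density, the right side can be made arbitrarily close to $0$. So $T'$ is nonnegative.

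Taking $a=1$ and $\Lambda=\{0\}$ gives $0\ne D\in S^W$ with $B'(D,D)=0$. By Cauchy–Schwarz, $T'(D\mathcal A)=0$. The trace identity then gives $T'(\mathcal AD\mathcal A)=0$. So $T'$ is degenerate.

Suppose that $T$ has two decompositions, with functions $Q_1$ and $Q_2$. By Lemma 5(i), there is $0\ne f\in S^W$ with
$$\int_{C_0}fh\,w_0(Q_1-Q_2)=0$$
for all $h\in S^W$. Averaging extends this to all $h\in S$, so $Q_1=Q_2$ by (M1).

Conversely, every sum $T_Q+T'$ is nonnegative, and it is positive when $Q\ne0$, by Proposition 4. A degenerate trace is never positive.

**(b)** A Laurent polynomial that is nonnegative on $(\mathbb R^\times)^d$ has real coefficients. The vertices of its Newton polytope lie in $2X$, since each vertex monomial dominates somewhere in every orthant. So the frequencies of any $Q\in\mathcal Q$ lie in
$$\Pi^+=\operatorname{conv}\big(\Pi\cap(\eta+2X)\big).$$

Conversely, let $q_0=\sum t^\nu$, summed over $\nu\in2X$ with $\eta+\nu\in\Pi$. It defines an element $Q_0\in\mathcal Q$. The weighted AM–GM inequality gives $|t^\nu|\le q_0(t)$ on $(\mathbb R^\times)^d$ whenever $\eta+\nu\in\Pi^+$. Thus $Q_0$ stays in $\mathcal Q$ under every sufficiently small real $W$-invariant perturbation with frequencies in $\Pi^+\cap(\eta+X)$. This proves the dimension formula. The existence criterion follows from (a).

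**(c)** By Proposition 6, the only degenerate trace is $0$. Apply (a). ∎

## 8. Tori with arbitrary flavors

Here we prove (d), which recovers the classification of [K1] in our normalization. Let $G$ be a torus.

Let $U\subset V$ be a rational subspace and let $z_0\in iV$. Call $Z=z_0+U_{\mathbb C}$ *admissible* if $P_\lambda|_Z=0$ for all $\lambda\in Y\setminus U$.

Let $\mathcal Q_Z$ be the cone attached to the lattice $Y\cap U$, the nonzero weights $\xi_j|_U$, the flavors $b_j+\xi_j(z_0)$ and the parameter $\zeta|_U$. For $U=0$, this cone is $\mathbb R_{\ge0}$ and integration means evaluation. By (1) and Proposition 4,
$$T_{Z,Q}(a)=T_Q(a_0|_Z)\qquad(Q\in\mathcal Q_Z)$$
is a nonnegative trace on $\mathcal A$.

The precise form of (d) is that *every nonnegative trace is uniquely a finite sum $\sum_ZT_{Z,Q_Z}$ over admissible $Z$*.

*Proof.* By (5), $T$ vanishes in all nonzero charges. By Lemma 8 and (M2), each functional $h\mapsto c_\lambda T(P_\lambda h)$ is given by a positive tame measure $\mu_\lambda$ on $C_{-\lambda/2}$.

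Let $Z_*$ be the Zariski closure of the support of $\mu_0$. It equals $Z(I)$ for the two-sided ideal $I=\{a:T(a\mathcal A)=0\}$, and it supports every $\mu_\lambda$. If $Z_*$ is empty, then $T=0$.

Otherwise let $Z$ be a component of $Z_*$, and pick $z_0\in Z\cap iV$. Let $U$ be the common kernel of those $\xi_j$ that are constant on $Z$. For $\lambda\in Y\cap U$ we have $P_\lambda|_Z\ne0$, so $Z+\lambda\subset Z_*$ by Lemma 5(ii). Hence $Z\subset z_0+U_{\mathbb C}\subset Z_*$, and $Z=z_0+U_{\mathbb C}$.

Now take $Z$ of maximal dimension. For $\lambda\notin U$, the subspace $Z+\lambda$ misses $iV$. It is therefore not a component of $Z_*$, and so is not contained in $Z_*$. By Lemma 5(ii), $Z$ is admissible.

Let $\mathfrak b$ be the ideal of the other components. For $D\in\mathfrak b$, the number $T(Dh)$ depends only on $Dh|_Z$. For $\lambda\in Y\cap U$ and $D\in\mathfrak bP_\lambda$, this functional is given by a tame measure on $Z\cap C_{-\lambda/2}$. Also, $\mathfrak b|_Z$ contains a product of rational forms.

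Use these facts in place of Lemma 10 in the proof of Proposition 11. They produce a weight $w$ on $Z$ with properties (i)–(iii). By (M1), its density $c_\lambda P_\lambda w$ represents the restriction of $\mu_\lambda$ to a nonempty Zariski open subset of $Z$. So this density is nonnegative and integrable.

Integrability settles Cases 1 and 2 of Proposition 13 on $Z$. In Case 3, the hyperplane $H\subset Z$ lies in no other component $Z'$. Indeed, the proper affine subspace $Z\cap Z'$ is stable under $z\mapsto-\bar z$, whereas $H$ is not. Thus $\mathfrak b|_Z$ contains an element of order $0$ along $H$, as that case requires. Proposition 14 now shows that $w$ is the weight of some $T_{Z,Q}$.

The trace $T-T_{Z,Q}$ has nonnegative measures on all contours, so it is nonnegative. Its set $Z_*$ is strictly smaller. Noetherian induction gives the decomposition. It is unique because the measures belonging to distinct $Z$ are mutually singular. ∎

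## 9. Condition (R) cannot be omitted

Take $G=PGL_2$, so that $Y=\mathbb Z$ and $\alpha=z$. Let $N=\mathfrak g^{\oplus4}$, with flavors $\frac12+c,\,-\frac12-c,\,0,\,0$, where $0<c<\frac12$. Take $\zeta=0$. Then $\eta=0$ and $w_0=-\sin^2\pi z/\cos^4\pi z$. Put
$$w=w_0\,\frac{\cos2\pi z+1}{\cos2\pi z-\cos2\pi c}=\frac{2\tan^2\pi z}{\cos2\pi c-\cos2\pi z}.$$
By Lemma 3, $c_nP_nw>0$ almost everywhere on every $C_{-n/2}$.

Let $\mathcal C$ be the upward imaginary axis, deformed to pass just to the right of $c$ and just to the left of $-c$. Define $T(a)=\int_{\mathcal C}a_0w\,dz/i$.

For $n\ge1$, consider the function $F_n$ from Proposition 4. Its only possible poles in $-n-c\le\operatorname{Re}z\le c$ are $-c$ and $c-n$. Each of the contours $\mathcal C$, $\mathcal C-n$ and $C_{-n/2}$ has the first pole on its right and the second on its left. So the three integrals of $F_n$ agree. The case $n\le-1$ is symmetric. Thus $T$ is a trace, and
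$$T(a\rho(a))=\sum_n\int_{C_{-n/2}}|a_n|^2c_nP_nw+4\pi|a_0(c)|^2\operatorname{Res}_{z=c}w.$$
The residue is positive, so $T$ is positive.

If $T=T_Q+T'$ with $T'$ degenerate, the uniqueness argument of Section 7 would give $w=w_0Q$. This is impossible, because $w/w_0$ has a pole at $c$.

## References

[BFN] A. Braverman, M. Finkelberg, H. Nakajima, *Towards a mathematical definition of Coulomb branches of 3-dimensional N=4 gauge theories, II*, Adv. Theor. Math. Phys. 22 (2018).

[BPR] C. Beem, W. Peelaers, L. Rastelli, *Deformation quantization and superconformal symmetry in three dimensions*, Comm. Math. Phys. 354 (2017).

[EKRS] P. Etingof, D. Klyuev, E. Rains, D. Stryker, *Twisted traces and positive forms on quantized Kleinian singularities of type A*, SIGMA 17 (2021), 029.

[G] D. Gaiotto, *Sphere quantization of Higgs and Coulomb branches and analytic symplectic duality*, arXiv:2307.12396.

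[GO] D. Gaiotto, T. Okazaki, *Sphere correlation functions and Verma modules*, JHEP (2020).

[K1] D. Klyuev, *Positive traces on quantized abelian Coulomb branches*, arXiv:2510.25021.

[K2] D. Klyuev, *Residue construction of quantized Coulomb branches*, arXiv:2608.01379.

[KV] D. Klyuev, J. Vulakh, *Positive traces on certain SL(2) Coulomb branches*, SIGMA 22 (2026), 033.

[N] A. E. Nussbaum, *Quasi-analytic vectors*, Ark. Mat. 6 (1965).

[S] K. Schmüdgen, *The Moment Problem*, Graduate Texts in Mathematics 277, Springer, 2017.

[W] B. Webster, *Gelfand–Tsetlin modules in the Coulomb context*, arXiv:1904.05415.

[Z] K. Zhang, *Analytical traces on Coulomb branches of quiver gauge theories*, arXiv:2510.20045.
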